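# How Much Storage Replaces Foresight? Online Inventory Management on Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Yang et al. found the optimal competitive ratio, of order √θ, for operating one storage unit against adversarial demands and prices in [1, θ]. We treat arbitrary capacitated networks of storage units with convex costs, and allow the online operator β times the storage of the clairvoyant one.

For every network and every β we determine the order of the optimal ratio in θ. There is a threshold β\*, independent of prices, such that the ratio is Θ(θ) for β < β\* and Θ(θ^{1/(k+1)}) for β\*+k−1 ≤ β < β\*+k. With m storage sites, the largest possible value of β\* is exactly m. On undirected networks with polynomially bounded capacities, enlarging the links by a factor 1+ε reduces the threshold to O(ε⁻¹ log³ n). On such networks, a polylogarithmic factor more storage therefore makes an online operator (1+ε)-competitive, with no forecasts and no stochastic assumptions.

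## 1. Introduction

### 1.1 The model

A *storage network* is a simple directed graph on a set $V$ of $n$ nodes, with arc capacities $c_e>0$ and storage capacities $B_v\ge0$. The $m\ge1$ nodes with $B_v>0$ are the *storage sites*. The network is *undirected* if every arc has a reverse arc of equal capacity. It is *connected* if its underlying undirected graph is.

We write $x(S)=\sum_{v\in S}x_v$, $|x|_+=\sum_v\max(x_v,0)$ and $[0,B]=\prod_v[0,B_v]$. Let $c^+(S)$ and $c^-(S)$ be the capacities leaving and entering $S$, and let $\bar c$ be the total arc capacity. Let $C$ be the set of net-inflow vectors of flows that respect the capacities. By Gale's theorem [15],
$$C=\{u\in\mathbb R^V:\ u(V)=0,\ \ u(S)\ge-c^+(S)\text{ for all }S\subseteq V\}.\tag{1}$$

In slot $t$, each node $v$ reveals:

- a demand $d_{t,v}\ge0$;
- a purchase limit $\bar q_{t,v}\in[d_{t,v},\infty]$;
- a convex purchase cost that vanishes at $0$ and has marginal prices in $[1,\theta]$.

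An operator with *augmentation* $(\beta,\sigma)$, where $\beta,\sigma\ge1$, then chooses purchases $0\le q_t\le\bar q_t$ and a transfer $u_t\in\sigma C$. Its stock must satisfy
$$y_t=y_{t-1}+q_t-d_t+u_t\in[0,\beta B].$$

The benchmark OPT knows the whole input, starts empty, and has $\beta=\sigma=1$. As in [1], an online algorithm is $\rho$-competitive if $\mathrm{ALG}\le\rho\,\mathrm{OPT}+\text{const}$, where the constant does not depend on the input sequence. The algorithm may choose a fixed initial stock, whose one-time cost belongs to that constant. Let $\mathrm{CR}(\beta,\sigma,\theta)$ be the infimum of achievable ratios.

Randomization does not help. By convexity, the expected decisions of a randomized algorithm are feasible and cost no more than its expected cost.

The problem of Yang et al. [1] is the case of linear costs and two nodes: a market without storage and a battery. The two arcs are the charge and discharge limits.

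### 1.2 Previous results

**One storage unit.** Chau, Zhang and Chen [2] gave a threshold algorithm with ratio of order $\sqrt\theta$. Yang et al. [1] obtained the optimal ratio $\alpha=\alpha(\theta)=\Theta(\sqrt\theta)$, defined by
$$\alpha\ln\frac{\theta-1}{\theta-\theta/\alpha}=1.\tag{2}$$
It equals the optimal ratio of continuous minimum search [3, 4]. They left convex costs and the maximization version as future work. Lechowicz et al. [5] add flexible demand and switching costs, and Asgari and Neely [6] bound regret against a fixed policy class. Both treat one unit.

**Several units.** Lin et al. [7, 8] study selling from one or several inventories that are neither replenished nor transferred. Qin et al. [9] control storage networks, including losses and power-flow constraints, and prove additive guarantees for i.i.d. or Markov inputs. Li et al. [10] show that two batteries may be able to follow a signal offline but not causally. They call the resulting overhead the *price of causality*, bound it by linear programs, and compute it in special cases.

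**Adversarial routing.** Balancing algorithms keep single-commodity queues bounded at full load [11, 12]. They achieve near-optimal throughput with a buffer overhead that grows linearly with path length [13]. These results involve no prices.

To our knowledge, no cost ratio sublinear in $\theta$ was known for general storage networks with adversarial inputs and $\theta$-independent augmentation. Nor was a polylogarithmic storage overhead known for general undirected networks.

### 1.3 New results

The answer is governed by a game without prices. Call $w_1,\dots,w_T\in\mathbb R^V$ *feasible* if there are $u^*_t\in C$ with
$$x_0=0,\qquad x_t=x_{t-1}+w_t+u_t^*\in[0,B]\quad(1\le t\le T).$$
We call $(x,u^*)$ a *witness*.

A *router* with link factor $\sigma$ consists of an initial vector $y_0$ and a choice of $u_t\in\sigma C$ for every feasible sequence $w_1,\dots,w_t$. It has *overhead* $\beta$ if $y_t=y_0+\sum_{i\le t}(w_i+u_i)$ always lies in $[0,\beta B]$. Let $\beta^*(\sigma)$ be the infimum of possible overheads.

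**Theorem 1 (competitive ratios).** Fix any storage network, any $\beta,\sigma\ge1$, and an integer $k\ge1$.

- **(a)** If $\beta\ge\beta^*(\sigma)+k-1$, then $\mathrm{CR}\le\theta^{1/(k+1)}$. If $\beta\ge\beta^*(\sigma)$, then $\mathrm{CR}\le\alpha(\theta)$.
- **(b)** If $\beta<\beta^*(\sigma)$, then $\mathrm{CR}=\Theta(\theta)$. If $\sigma=1$ and $\beta<\beta^*(1)+k$, then $\mathrm{CR}=\Omega(\theta^{1/(k+1)})$.
- **(c)** In all cases, $\mathrm{CR}\ge1+\ln\theta/(2\lceil2\beta\rceil)$.

In (b), $\theta\to\infty$ with everything else fixed. Thus, for every network and every $\beta$,
$$\mathrm{CR}(\beta,1,\theta)=\Theta\big(\theta^{1/(k+1)}\big),\qquad k=\max\{0,\lfloor\beta-\beta^*(1)\rfloor+1\}.$$

**Theorem 2 (no extra link capacity).**

- **(a)** Every network has $1\le\beta^*(1)\le m$. A connected network has $\beta^*(1)=1$ if and only if $m=1$.
- **(b)** For every $m$, some undirected star has $\beta^*(1)=m$.
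- **(c)** For every $m$, some directed network on $2m+1$ nodes has $\beta^*(\sigma)=m$ for all $\sigma\ge1$.

For $m=1$, Theorems 1 and 2 recover the ratio of [1] and extend it to convex costs. They also show why that result stops at one battery. Without augmentation, every connected network with at least two storage sites has ratio $\Theta(\theta)$.

In undirected networks, slightly larger links reduce the overhead exponentially. For a connected undirected network with $n\ge2$ and minimum cut $\kappa$, put $\Lambda=\max\{2,B(V)/\kappa\}$. For polynomially bounded integer capacities, $\log\Lambda=O(\log n)$.

**Theorem 3 (extra link capacity).**

- **(a)** Every connected undirected network has $\beta^*(1+\varepsilon)=O(\varepsilon^{-1}\log^3(n\Lambda))$ for $0<\varepsilon\le1$.
- **(b)** It also has $\beta^*(2L+2)\le8L+8$, where $L=\lceil\log_2(3\Lambda)\rceil$.
- **(c)** The undirected path with unit storage and link capacities has $\beta^*(\sigma)\ge(\lfloor\log_bn\rfloor-1)/4$, where $b=2\lceil8\sigma\rceil$.

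So with polynomially bounded capacities, the worst-case factor by which storage and links must be scaled together lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$.

**Corollary 4.** On every connected undirected network there is a deterministic $(1+\varepsilon)$-competitive algorithm with
$$\sigma=1+\varepsilon,\qquad\beta=O\!\left(\frac{\log^3(n\Lambda)+\log\theta}{\varepsilon}\right).$$
On every network, directed or not, there is one with $\sigma=1$ and $\beta\le m+\ln\theta/\ln(1+\varepsilon)$.

This follows from Theorem 1(a) with $k=\max\{1,\lceil\ln\theta/\ln(1+\varepsilon)\rceil\}$. By Theorem 1(c), the term $\varepsilon^{-1}\log\theta$ is necessary.

The main step is a separation of trading from routing (Section 2). Good purchases can be chosen online so that they remain routable *in hindsight*. Any router can then carry them out.

## 2. Separating trading from routing

Fix $k\ge1$. Suppose that slot $t$ reveals a compact box $J_t\subset\mathbb R^V$ containing $0$, together with *targets* $\zeta^1_t\le\dots\le\zeta^k_t$ in $J_t$. In the application, $J_t$ is the range of net purchases, and $\zeta_t^j$ is the point where marginal prices cross the $j$-th of $k$ thresholds.

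**Theorem 5.** An online algorithm can choose trades $z_t\in J_t$ and reserves $\ell_t\in[0,(k-1)B]$, with $\ell_0=0$, so that the following hold for every $T$.

1. The sequence $w_t=z_t+\ell_{t-1}-\ell_t$, $t\le T$, is feasible.
2. For every feasible sequence $z^*$ with $z_t^*\in J_t$, and every $j\le k$,
$$\sum_{t\le T}|z_t-\zeta_t^j|_+\le\sum_{t\le T}|z^*_t-\zeta_t^j|_++(k-j)B(V).$$

**Proof.** *The algorithm.* Let $X_t$ be the set of final states of witnesses for $w_1,\dots,w_t$. Thus $X_0=\{0\}$ and $X_t=(X_{t-1}+w_t+C)\cap[0,B]$. In slot $t$, form the polytope
$$Q_t=\{(z,s):\ z\in J_t,\ \ s\in[0,kB],\ \ s-z-\ell_{t-1}\in X_{t-1}+C\}.$$
It is nonempty if $X_{t-1}$ is, since we may take $z=0$ and no flow. Over $Q_t$, minimize
$$M(z,s)=\sum_{j=1}^k|z-\zeta^j_t|_++\sum_{i=1}^{k-1}|iB-s|_+-\tfrac12s(V).$$
Let $(z_t,s_t)$ be the minimizer of least Euclidean norm.

Each convex summand of $M$ is affine on the convex set of minimizers. Hence no quantity $s_v-iB_v$ takes both signs on that set. We can therefore choose $\ell_{t,v}\in\{0,B_v,\dots,(k-1)B_v\}$ so that every minimizer has $\ell_t\le s\le\ell_t+B$. It follows that
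$$(z_t,s)\text{ minimizes }M\quad\Longrightarrow\quad s-\ell_t\in X_t.\tag{3}$$
In particular $X_t\neq\emptyset$, which proves the first claim.

*The potential.* Fix $j$ and a witness $(x,u^*)$ for $z^*$. Put $b=(k-j)B$ and
$$\Pi_t=\min_{s\in\ell_t+X_t}|b+x_t-s|_+,\qquad F(z,s)=|z-\zeta_t^j|_++|b+x_t-s|_+.$$
We prove
$$|z_t-\zeta^j_t|_++\Pi_t\ \le\ \min_{Q_t}F\ \le\ |z_t^*-\zeta^j_t|_++\Pi_{t-1}.\tag{4}$$
Summing (4) gives the second claim, because $\Pi_0=(k-j)B(V)$ and $\Pi_T\ge0$.

*The right inequality of (4).* Let $s^-$ attain $\Pi_{t-1}$. Consider the relaxed problem of minimizing $F(z,s)$ subject to $s\in[0,kB]$ and $s-s^--z\in C$, with no restriction on $z$.

The pair $z=z_t^*$, $s=s^-+z_t^*+u_t^*$ has $F=|z_t^*-\zeta^j_t|_++\Pi_{t-1}$. Bring $s$ into $[0,kB]$ by changing $z_v$ and $s_v$ equally. Lowering $s_v$ to $kB_v$ costs nothing, because $b+x_t\le kB$. Raising $s_v$ to $0$ lowers the second term of $F$ by at least as much as it raises the first. So the relaxed minimum is at most the right side of (4).

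Choose a relaxed minimizer with least $\|z\|_1$. It suffices to show that $z\in J_t$. Regard $z_v$ and $s_v^--s_v$ as two signed supplies at $v$. A flow balances all these supplies. If $z_v\ne0$, path decomposition joins this supply to one of the opposite sign. Shrink both supplies, and the flow on the path, by a small amount. This preserves the constraints and lowers $\|z\|_1$.

- If $z_v>\max J_{t,v}$, then $z_v>\max(0,\zeta^j_{t,v})$. Lowering $z_v$ reduces $F$ at rate one, and the other change increases it at rate at most one.
- If $z_v<\min J_{t,v}$, then $z_v<\min(0,\zeta^j_{t,v})$. Raising $z_v$ is free. The other change lowers a trade or raises a stock, and does not increase $F$.

Either case contradicts the choice of minimizer.

*The left inequality of (4).* Use coordinates $a=(z,-s)$, and put $h=(\zeta_t^j,-b-x_t)$, so that $F(a)=|a-h|_+$. The sum $\sum_ia_i$ is constant on $Q_t$. Hence $M$ has the same minimizers as the separable convex function
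$$M(a)-(j-\tfrac12)\sum_ia_i=\sum_iM_i(a_i).$$

Each $M_i$ is minimized at $h_i$. For a trade coordinate, its slope is at most $-\frac12$ to the left of $h_i$ and at least $\frac12$ to the right. For a stock coordinate, it equals $\sum_{l=1}^{k-1}(lB_v-s_v)^++(j-1)s_v$. This is minimized on $[b_v,b_v+B_v]$, an interval containing $b_v+x_{t,v}$.

Let $a=(z_t,-s_t)$. Among the minimizers of $F$ on $Q_t$, let $a'$ be one closest to $a$ in $\ell_1$.

The points of $Q_t$ are the terminal supplies of flows in a time-expanded network. This network has one copy of $V$ for each slot up to $t$, joined by storage arcs of capacity $B_v$. It has fixed supplies $w_1,\dots,w_{t-1},\ell_{t-1}$ in the successive layers, and the box-constrained supplies $a_i$ in the last layer. Decompose the difference between flows for $a'$ and $a$ into sign-consistent paths and cycles.

Every coordinate on which $a'$ and $a$ differ is an end of such a path. Call the ends $p$ and $p'$, where $a'_p>a_p$ and $a'_{p'}<a_{p'}$. Slightly lowering $a'_p$ and raising $a'_{p'}$ by equal amounts stays in $Q_t$ and moves closer to $a$. It must therefore strictly increase $F$. This forces
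$$a_p<a'_p\le h_p\qquad\text{and}\qquad h_{p'}\le a'_{p'}<a_{p'}.$$

Thus every $a'_i$ lies between $a_i$ and $h_i$. So $M_i(a'_i)\le M_i(a_i)$, with strict inequality at any trade coordinate where $a'_i\ne a_i$. Since $a$ minimizes $M$, so does $a'$, and its trade part is $z_t$. By (3), its stock lies in $\ell_t+X_t$. Hence $F(a')\ge|z_t-\zeta^j_t|_++\Pi_t$. ∎

The last argument is in the spirit of Fujishige's theory of lexicographically optimal bases [17].

## 3. Proof of Theorem 1

We need a compactness fact. Section 4 shows independently that $\beta^*(\sigma)$ is finite.

**Lemma 6.** Some router has overhead $\beta^*(\sigma)$. If $0\le\beta<\beta^*(\sigma)$, there are $T_0$ and $\gamma>0$ with the following property. For every router, with any $y_0\in\mathbb R^V$, some feasible sequence of length $0\le t\le T_0$ leaves $y_t$ at $\ell_\infty$-distance more than $\gamma$ from $[0,\beta B]$.

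**Proof.** Consider the routers that stay within distance $\gamma$ of $[0,\beta B]$ on all feasible sequences of length at most $T_0$. They form a closed subset of a product of compact sets, one for $y_0$ and one for each feasible history. These subsets shrink as $T_0$ grows and $\gamma$ decreases. If all are nonempty, Tychonoff's theorem gives a router in their intersection, and it has overhead $\beta$. This proves the second statement. Taking $\beta=\beta^*(\sigma)$ proves the first. ∎

### 3.1 Part (a)

Let $J_t=[-d_t,\bar q_t-d_t]$, truncated above at $B_v+\bar c$ in coordinate $v$. The net purchases $z^*=q^*-d$ of OPT are feasible and lie in these boxes. Let $\zeta_{t,v}(\tau)+d_{t,v}$ be the quantity available within the truncated range at marginal price at most $\tau$.

Given thresholds $\tau_1\le\dots\le\tau_k$, run Theorem 5 with targets $\zeta_t(\tau_j)$. Buy $z_t+d_t$, and feed $w_t$ to a router of overhead $\beta^*(\sigma)$. The physical stock equals the router's stock plus $\ell_t$, so it lies in $[0,(\beta^*(\sigma)+k-1)B]$.

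Let $A(\tau)=\sum_t|z_t-\zeta_t(\tau)|_+$ be the amount bought at marginal price above $\tau$, and define $A^*$ likewise for OPT. The two purchase costs are $\int_0^\theta A$ and $\int_0^\theta A^*$. Both functions are nonincreasing, and both are constant on $[0,1)$. We have
$$A(\tau_j)\le A^*(\tau_j)+(k-j)B(V),\qquad A(0)\le A^*(0)+kB(V).\tag{5}$$
The first inequality is Theorem 5. The second holds because $\sum_tz_t(V)\le kB(V)$ and $\sum_tz^*_t(V)\ge0$.

Take $r=\theta^{1/(k+1)}$ and $\tau_j=r^j$. Rounding $\tau$ down to a threshold, or to $0$ if $\tau<r$, gives
$$A(\tau)\le A^*(\tau/r)+kB(V)\qquad(0\le\tau<\theta).$$
Integrating bounds the purchase cost by $r\,\mathrm{OPT}+k\theta B(V)$.

For the ratio $\alpha$, take $k=1$, so that $\ell_t=0$. Draw the threshold $\tau$ from $[1,\theta/\alpha]$ with density $\alpha/(\theta-\tau)$. By (2) this is a probability density, and
$$\mathbb E\tau=\theta-\alpha(\theta/\alpha-1)=\alpha.$$
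The cost with threshold $\tau$ is at most $\tau A(0)+(\theta-\tau)A(\tau)$. By (5), its expectation is at most
$$\alpha A^*(0)+\alpha B(V)+\alpha\int_1^{\theta/\alpha}A^*(\tau)\,d\tau\le\alpha\,\mathrm{OPT}+\alpha B(V).$$
The trades are bounded semialgebraic functions of the targets, hence measurable in $\tau$. Their average over $\tau$ is feasible and costs no more, by convexity. Routing this average gives a deterministic algorithm. ∎

**The maximization version.** Suppose instead that nodes receive production $e_{t,v}\ge0$ and may sell any amount $q\ge0$. Revenue is concave, with marginal values in $\{0\}\cup[1,\theta]$. Put $z=e-q$, truncated below at $-B_v-\bar c$. Let $e-\zeta(\tau)$ be the amount saleable at marginal value at least $\tau$.

The amount actually sold at such values is $e-\zeta(\tau)-(z-\zeta(\tau))^+$. By Theorem 5, the totals satisfy $S(\tau_j)\ge S^*(\tau_j)-(k-j)B(V)$. Revenue is $\int_0^\theta S$, so the same rounding with thresholds $\theta^{(j-1)/k}$ gives ratio $\theta^{1/k}$ at $\beta=\beta^*(\sigma)+k-1$.

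For $k=1$, give $\tau$ an atom of mass $1/(1+\ln\theta)$ at $1$ and density $1/((1+\ln\theta)\tau)$ on $(1,\theta]$. The expected revenue is at least $\mathbb E[\tau S^*(\tau)]=\mathrm{OPT}/(1+\ln\theta)$. So the single-inventory ratio $1+\ln\theta$ of [7] holds on every network at $\beta=\beta^*(\sigma)$.

### 3.2 Part (b)

Buying each demand when it occurs is $\theta$-competitive. We prove both lower bounds together by allowing $k=0$. Assume $\beta<\beta^*(\sigma)+k$, with $\sigma=1$ if $k\ge1$. Since more storage only helps, we may assume $\beta\ge k$. Put $r=\theta^{1/(k+1)}$, and take $T_0,\gamma$ from Lemma 6 applied to $\beta-k$. These two constants do not depend on $r$.

*Encode* a vector $w$ as the following slot. Node $v$ has demand $\max(-w_v,0)$. Its first $\max(w_v,0)$ units cost $1$ each, and unlimited further units cost $r$ each. A net purchase $z=w$ costs $|w|_+$. Any net purchase $z$ costs at least $r|z-w|_+$.

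The adversary plays phases while maintaining an offline solution. A phase begins with the encoding of $-x$, where $x$ is the current offline stock. This empties the offline storage.

From this point, the algorithm's transfers on encoded sequences define a router. As its initial vector, take the algorithm's stock minus $kB$. The adversary presents the encoding of the sequence that Lemma 6 supplies for this router, and the offline solution follows a witness.

The algorithm's stock minus $kB$ differs from the router's stock by $\sum_t(z_t-w_t)$. The algorithm's stock never exceeds $\beta B$. So at least one of the following holds.

**Case 1: $\sum_t\|z_t-w_t\|_1\ge\gamma/2$.** End the phase and give it level $i=0$. Let $\Delta$ be the change in $y(V)-x(V)$ during the phase. Summing over all slots of the phase, the algorithm pays at least
$$r\sum_t|z_t-w_t|_+=\frac r2\Big(\sum_t\|z_t-w_t\|_1+\Delta\Big)\ge\frac{r\gamma}4+\frac r2\Delta.$$

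**Case 2: some node has $y_v<kB_v-\gamma/2$.** Then $k\ge1$, so $\sigma=1$. Present further slots $i=1,2,\dots$. In slot $i$, node $v$ has demand $B_v+c^-(\{v\})$ and price $r^{i+1}$. All other nodes have price $1$ and no demand. Purchases are unlimited.

In each such slot, $y_v$ falls by at least $B_v$ minus the purchase at $v$. Hence in some slot $i\le k$ the algorithm buys at least $\gamma/(2k)$ at $v$. End the phase at the first such slot and give it level $i$. The algorithm has paid at least $r^{i+1}\gamma/(2k)$.

The offline solution fills $v$ one slot ahead each time, and imports $c^-(\{v\})$ at price $1$. It pays no price above $r^i$ in this phase.

*Summing over phases.* Feasible vectors have bounded norm, and phases have bounded length. So a phase of level $i$ costs the offline solution at most $A_0r^i$, with $A_0$ independent of $r$. Also $|\Delta|\le(\beta+1)B(V)$ in every phase. For large $r$, in both cases the algorithm therefore pays at least
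$$\frac{\gamma}{4(k+1)}\,r^{i+1}+\frac r2\Delta.$$
The terms $\Delta$ telescope to a bounded quantity. Letting the number of phases grow gives $\mathrm{CR}\ge\gamma r/(4(k+1)A_0)$. ∎

### 3.3 Part (c)

Let $N=\lceil2\beta\rceil$ and $r=\theta^{1/N}$. All nodes have the same linear price $p_t=r^{i_t}$, where $i_t$ is a stationary Markov chain on $\{0,\dots,N\}$. From an interior state, the chain moves up with probability $1/(1+r)$ and down otherwise. From an endpoint it moves inward. The demand vector is $B$ when the price has just risen, and $0$ otherwise.

Let $\pi$ be the stationary probability of state $0$. By detailed balance, the transition $i\to i+1$ has frequency $\pi r^{-i}$. Buying each demand one slot ahead costs $N\pi B(V)$ per slot in expectation. Buying it on arrival costs $r$ times as much.

Summation by parts shows that any algorithm pays
$$\sum_tp_td_t(V)-\sum_ty_t(V)(p_{t+1}-p_t)+O(1).$$
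The conditional drift of the price is $r-1$ in state $0$, zero in interior states, and nonpositive in state $N$. So an online algorithm pays at least $(rN-\beta(r-1))\pi B(V)$ per slot in the long run. Hence
$$\mathrm{CR}\ge r-\frac\beta N(r-1)\ge1+\frac{r-1}2\ge1+\frac{\ln\theta}{2N}.\qquad∎$$

## 4. Proof of Theorem 2

### 4.1 Overhead m suffices

We use Frank's sandwich theorem [16]. If $l$ is supermodular, $h$ is submodular, both vanish on $\emptyset$, and $l\le h$, then some vector $y$ satisfies $l(S)\le y(S)\le h(S)$ for all $S$.

Let $X_t$ be the set of final witness states, and put $g_t(S)=\min_{x\in X_t}x(S)$. Since $X_t\subseteq[0,B]$,
$$0\le g_t(S')-g_t(S)\le B(S'\setminus S)\qquad(S\subseteq S').\tag{6}$$
Define
$$D(S)=\frac12\sum_{u\in S,\,v\notin S}\min(B_u,B_v),\qquad h_t=g_t+D.$$

The function $h_t$ is submodular. Indeed, for any $S,S'$,
$$\begin{aligned}
&g_t(S\cup S')+g_t(S\cap S')-g_t(S)-g_t(S')\\
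&\qquad\le\min\{B(S\setminus S'),B(S'\setminus S)\}\\
&\qquad\le\sum_{u\in S\setminus S'}\ \sum_{v\in S'\setminus S}\min(B_u,B_v)\\
&\qquad=D(S)+D(S')-D(S\cup S')-D(S\cap S').
\end{aligned}$$
The first inequality follows from (6). The second holds because the minimum is subadditive in each nonnegative argument.

Start from $y_0=0$ and maintain $y_t(S)\le h_t(S)$ for all $S$, with equality for $S=V$. Given $w_t$, put
$$l(S)=y_{t-1}(S)+w_t(S)-c^+(S).$$
This function is supermodular. By (1), $g_t(S)\ge g_{t-1}(S)+w_t(S)-c^+(S)$. So $l\le h_t$, with equality on $V$. The sandwich theorem gives a vector $y_t$ between $l$ and $h_t$, and (1) shows that $y_t-y_{t-1}-w_t\in C$.

Apply the invariant to $\{v\}$ and to $V\setminus\{v\}$, and use (6). This gives
$$-D(\{v\})\le y_{t,v}\le B_v+D(\{v\}).$$
Since $D(\{v\})\le(m-1)B_v/2$, adding $(m-1)B/2$ to the initial stock gives overhead $m$.

### 4.2 Lower bounds

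**Lemma 7.** Suppose a router has link factor $1$ and overhead $\beta$. Its stock $y$ satisfies $0\le y-x\le(\beta-1)B$ for the current state $x$ of every witness.

**Proof.** Fix $v$. Extend the witness by saturating exactly the arcs out of $v$, and choose the next injection so that its new state is $B$. The router's net inflow at $v$ is at least that of the witness. So its new stock at $v$ is at least $B_v+y_v-x_v$, and this must be at most $\beta B_v$. Saturating the arcs into $v$, with new state $0$, gives $y_v-x_v\ge0$ in the same way. ∎

*Part (a).* Lemma 7 gives $\beta^*(1)\ge1$. By Lemmas 6 and 7, equality requires all witnesses of a sequence to have the same final state.

Suppose the network is connected and $m\ge2$. Send half the capacity along every arc, and choose $w_1$ so that $x_1=B/2$. Perturb this flow along an undirected path between two storage sites. This gives a second witness with a different final state, so $\beta^*(1)>1$.

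*Part (b).* Take a hub without storage and $m\ge2$ leaves of capacity $1$. Join each leaf to the hub by arcs of capacity $\frac12$ in both directions. Suppose a router has overhead $\beta<m$. We use a quadratic potential, as in lower bounds for the carpool problem [14].

The adversary maintains a witness and the error $e=y-x$ on the leaves. In each slot, $e$ changes by $u-u^*$. The sum of its entries is constant, because the hub stores nothing. By Lemma 7, two leaves $i,j$ satisfy
$$|e_i-e_j|\le\gamma:=\frac{\beta-1}{m-1}<1.$$

Let $\lambda=(e_i+e_j)/2$. For every other leaf $l$, set $x'_l=0$, and set $u^*_l=-\frac12$ if $e_l\ge\lambda$ and $u_l^*=\frac12$ otherwise. Whatever the router does, $|e_l-\lambda|$ does not decrease. For $i$ and $j$, consider the two continuations
$$(u_i^*,u_j^*,x_i',x_j')=(\tfrac12,-\tfrac12,1,0)\quad\text{and}\quad(-\tfrac12,\tfrac12,0,1).$$
They give the same injection $w=x'-x-u^*$ at every node, including the hub.

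Present this injection. After the router moves, keep a continuation with $|e'_i-e'_j|\ge1$. Then $\sum_l(e_l-\lambda)^2$, summed over all leaves, increases by at least $(1-\gamma^2)/2$. Since $\sum_le_l$ is constant, $\sum_le_l^2$ increases by the same amount. Repeating contradicts the boundedness of $e$.

*Part (c).* In the star, replace the two arcs at each leaf $i$ by a new node $a_i$ without storage. Give $a_i$ unit-capacity arcs to $i$ and to the hub.

Given a feasible sequence for the star, in each slot inject an additional unit at every $a_i$, and withdraw half a unit at each of its two neighbours. The new sequence is feasible. Whatever $\sigma$ is, a router must split the unit at $a_i$ as $\frac12+u_i$ and $\frac12-u_i$ with $|u_i|\le\frac12$. It therefore yields a router for the star with link factor $1$ and the same overhead. ∎

## 5. Proof of Theorem 3

Let the network be connected and undirected, so that $C=-C$. Put $K=[-B,B]$. By (1),
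$$\text{every }z\in K\text{ with }z(V)=0\text{ lies in }\Lambda C.\tag{7}$$

Fix $H=2^L$. A *block* of level $l\in\{0,\dots,L\}$ is a time interval $\{i2^l+1,\dots,(i+1)2^l\}$. Blocks of level $L$ are *epochs*. For a sequence $r$, write $r[I]=\sum_{t\in I}r_t$.

The router has two parts. The first uses the original links to make the residual injection nearly routable with tiny capacity, on all time scales at once. The second uses the extra capacity to route that residual, correcting its past decisions after each block. We begin with the second.

### 5.1 Repairing past decisions

**Lemma 8.** Let $a\ge1$ and $\delta H\ge3a\Lambda$. Suppose a sequence $r_t$ arrives online, with $|\sum_{t\le T}r_t(V)|\le B(V)$ for all $T$, and
$$r[I]\in aK+\delta|I|C\quad\text{for every block }I.$$
Then one can choose $v_t\in(2L+2)\delta C$ online so that $\sum_{t\le T}(r_t+v_t)\in(4L+4)aK$ for all $T$.

**Proof.** When block $I$ ends, choose $f_I\in\delta|I|C$ with $\rho_I:=r[I]+f_I\in aK$. If $|I|=1$, apply $f_I$ at once. Otherwise let $I',I''$ be the halves of $I$, and issue the *correction*
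$$f_I-f_{I'}-f_{I''}=\rho_I-\rho_{I'}-\rho_{I''}\ \in\ 2\delta|I|C\cap3aK.$$
Execute it in equal instalments over the next $|I|$ slots.

Let $\xi_i\in K$ be the multiple of $B$ with $\xi_i(V)=\sum_{t\le iH}r_t(V)$. At the end of the $i$-th epoch $I$, also issue the correction $\xi_i-\xi_{i-1}-\rho_I$. It has sum zero and lies in $3aK$, so by (7) it lies in $\delta HC$. Execute it in equal instalments over the next $H$ slots.

Each slot thus uses $\delta C$ for the immediate transfer, $2\delta C$ for each of $L$ levels, and $\delta C$ for the extra correction. This proves the bound on $v_t$.

If every correction issued by time $T$ had been completed, the cumulative sum would telescope to
$$\xi_{\lfloor T/H\rfloor}+\sum_I\rho_I.$$
Here $I$ ranges over the at most $L$ maximal completed blocks of the unfinished epoch. At most $L+1$ corrections are incomplete, and each unexecuted part lies in $3aK$. Finally, $1+La+3(L+1)a\le(4L+4)a$. ∎

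*Proof of Theorem 3(b).* A witness shows that every feasible sequence has $w[I]\in K+|I|C$. Apply Lemma 8 with $r=w$ and $a=\delta=1$, starting from the stock $(4L+4)B$. ∎

### 5.2 Tracking an unseen witness at every scale

**Lemma 9.** Let $0<\delta\le1$, $\eta=\ln(2n^2H)$ and $a=6\eta/\delta$. Given a feasible sequence $w$ online, one can choose $g_t\in C$ online so that
$$(w+g)[I]\in4aK+3\delta|I|C\quad\text{for every block }I.$$

The proof combines soft-max potentials for flows [18] with the dyadic intervals of strongly adaptive learning [19]. The difficulty is that the flow being tracked is never observed.

**Proof.** *Smoothed norms.* Let $\|\cdot\|_I$ be the norm with unit ball $aK+\delta|I|C$, and let $\|\cdot\|_{I,*}$ be its dual. This ball is the image of a unit cube under a linear map $G_I$. The cube has one coordinate per node and per undirected link, so its dimension is at most $n^2$. The map is onto $\mathbb R^V$, since the network is connected and $B\ne0$. Define
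$$\operatorname{smax}(\xi)=\frac1\eta\ln\sum_i(e^{\eta\xi_i}+e^{-\eta\xi_i}),\qquad N_I(z)=\min_{G_I\xi=z}\operatorname{smax}(\xi).$$
Then $N_I$ is convex and differentiable, and
$$\begin{gathered}\|z\|_I\le N_I(z)\le\|z\|_I+1,\qquad\|\nabla N_I(z)\|_{I,*}\le1,\\ \|\nabla N_I(z)-\nabla N_I(z')\|_{I,*}\le\eta\|z-z'\|_I.\end{gathered}\tag{8}$$

To see this, note that smax lies between $\|\xi\|_\infty$ and $\|\xi\|_\infty+1$, is $1$-Lipschitz, and has Hessian form at most $\eta\|\cdot\|_\infty^2$. At a minimizing $\xi$ we have $\nabla\operatorname{smax}(\xi)=G_I^{\mathsf T}\lambda$ for some $\lambda$, and $\lambda$ is a subgradient of $N_I$ at $z$. Adding a least-norm preimage of $h$ to $\xi$ gives
$$0\le N_I(z+h)-N_I(z)-\langle\lambda,h\rangle\le\tfrac\eta2\|h\|_I^2.$$
This gives differentiability, and it is equivalent to the last bound in (8) [20, Theorem 2.1.5].

*The algorithm.* Put $I_t=I\cap[1,t]$ and $R_I(t)=(w+g)[I_t]$. After seeing $w_t$, choose $g_t\in C$ to minimize $\sum_{I\ni t}\hat\pi_I(t)$, where
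$$\hat\pi_I(t)=\exp\Big(\eta\big(N_I(R_I(t))-|I_t|/|I|\big)\Big).$$

*The analysis.* Fix a finite feasible input and a witness $(x,u^*)$ for it. Put $E_I(t)=(g-u^*)[I_t]$. Define $\pi_I(t)$ like $\hat\pi_I(t)$, with $E_I$ in place of $R_I$. We show that $\sum_I\pi_I(t)$, summed over the blocks of one epoch, never increases.

Fix $t$, omit it from the notation, and let $d=g_t-u_t^*$. Since $u_t^*\in C$, first-order optimality of $g_t$ gives
$$\sum_{I\ni t}\hat\pi_I\langle\nabla N_I(R_I),d\rangle\le0.\tag{9}$$

The vector $R_I-E_I$ is a difference of two witness states. It lies in $K$, so $\|R_I-E_I\|_I\le1/a$. As $\eta/a\le1$, (8) gives $|\hat\pi_I/\pi_I-1|\le2\eta/a$. Therefore
$$\Big\|\frac{\hat\pi_I}{\pi_I}\nabla N_I(R_I)-\nabla N_I(E_I)\Big\|_{I,*}\le\frac{3\eta}a=\frac\delta2.$$
Also $d\in2C$, so $\|d\|_I\le2/(\delta|I|)$. Multiplying these two bounds gives
$$\pi_I\Big(\langle\nabla N_I(E_I),d\rangle-\frac1{|I|}\Big)\le\hat\pi_I\langle\nabla N_I(R_I),d\rangle.\tag{10}$$

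For $I\ni t$, convexity of the exponential and of $N_I$ shows that $\pi_I(t)-\pi_I(t-1)$ is at most $\eta$ times the left side of (10). The other terms do not change. By (9) and (10), the sum does not increase.

An epoch contains fewer than $2H$ blocks, and initially each has $\pi_I\le e^\eta$. So always $\pi_I\le2He^\eta\le e^{2\eta}$. It follows that $\|E_I\|_I\le N_I(E_I)\le3$, and hence $R_I\in(3a+1)K+3\delta|I|C$. ∎

*Proof of Theorem 3(a).* If $\varepsilon<1/n$, Theorem 2 already gives overhead $m<1/\varepsilon$. Otherwise put $\delta=\varepsilon/(6L+6)$, take $\eta$ and $a$ as in Lemma 9, and choose the least $L$ with
$$2^L\ge24\eta\Lambda/\delta^2.$$
The right side is bounded by a polynomial in $L$, $n$ and $\Lambda$, so $L=O(\log(n\Lambda))$.

Run Lemma 9, and feed $r=w+g$ to Lemma 8 with parameters $(4a,3\delta)$. The displayed inequality is exactly its hypothesis $3\delta H\ge12a\Lambda$. The total transfer $g_t+v_t$ lies in $(1+\varepsilon)C$. Starting from the stock $4a(4L+4)B$, the overhead is
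$$8a(4L+4)=\frac{1152\,\eta(L+1)^2}{\varepsilon}=O\big(\varepsilon^{-1}\log^3(n\Lambda)\big).\qquad∎$$

### 5.3 The lower bound on a path

We adapt the shifting argument from gradient clock synchronization [21]. Let $h=\lfloor\log_bn\rfloor-1$, and assume $h\ge1$. Recall that $b\ge16\sigma$ is even.

First inject $\frac12$ at every node. For $j=0,\dots,h$ we reach the following situation: the witness holds $\frac12$ everywhere, and the router's average stock is at least $j/4$ on a subpath $S_j$ of $b^{h+1-j}$ nodes. For $j=0$ this is immediate.

For $j<h$, split $S_j$ into $b$ segments of $s=b^{h-j}$ nodes, and pair adjacent segments. Inject nothing for $s/2$ slots. At most $\sigma s$ units leave $S_j$ in this time. So some segment $S_{j+1}$ now has average stock at least $j/4-1/16$.

Choose the witness that, during these slots, moved all its stock in $S_{j+1}$ to the partner segment at a constant rate. This sends at most $s/2$ units over any link, so it is feasible.

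Now inject $\frac12$ at every node of $S_{j+1}$, and $-\frac12$ at every node of its partner. The witness again holds $\frac12$ everywhere. In this slot the router exports at most $2\sigma\le s/8$ from $S_{j+1}$. Its average stock there is at least
$$\frac j4-\frac1{16}+\frac12-\frac18\ge\frac{j+1}4.$$
Hence every router has overhead at least $h/4$, which proves Theorem 3(c). ∎

## 6. Scope and open questions

As in [1], storage is lossless and there is one commodity. The algorithms are centralized. Flows are limited only by capacities, so Kirchhoff's voltage law on meshed grids is not modelled. The lower bounds of Theorem 1(b) use convex costs with two linear pieces, and their constants depend on the network and the augmentation.

The exponent of $\theta$ for $\sigma=1$ and the worst-case overhead $m$ are exact. For a fixed link factor above $1$, a gap remains between $\Omega(\log n)$ and $O(\log^3(n\Lambda))$. We do not know whether the dependence on $\Lambda$ is necessary.
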